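# Optimal Endogeneity Testing with High Dimensional Covariates

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine when a test for endogeneity in a sparse instrumental variables (IV) regression with high dimensional covariates can be as powerful as the Durbin-Wu-Hausman (DWH) test is in fixed dimension. The answer is a necessary and sufficient condition on the instrument strength and on the sparsity of each of the three coefficient vectors. One test, which knows none of these quantities, attains this power whenever any test does. A polynomial time version weakens the sparsity, strength and normality conditions of Guo, Kang, Cai and Small (2018), and it has correct size even when the instruments are irrelevant. We also find the minimax separation rate.

## 1 Introduction

### 1.1 Sparsity, Instrument Strength and Endogeneity Testing

Instruments are often credible only after conditioning on many covariates. Guo, Kang, Cai and Small (2018), hereafter GKCS, showed that the DWH test loses power as the number $p$ of instruments and covariates approaches the sample size $n$. They proposed a replacement that can be used when $p>n$.

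Let $\gamma$ and $\psi$ be the first-stage coefficients of the $p_z$ instruments and the $p_x$ covariates. Let $\phi$ be the coefficient of the covariates in the outcome equation, and let $s_\gamma,s_\psi,s_\phi$ be the three sparsities. The main result of GKCS, their Theorem 2, gives the size and local power of their test for Gaussian errors when
$$\sqrt{s_\gamma}\,\max\{s_\gamma,s_\psi,s_\phi\}\log p\ll\sqrt n,\qquad \|\gamma\|_2\gg s_\gamma\log p/\sqrt n .$$

This paper finds the conditions that the problem itself requires. Let $R$ be the partial correlation between the endogenous variable and the instruments. When $p_x$ is polynomially larger than $n$, we show that the fixed dimensional power of the DWH test can be attained **if and only if**
$$s_\phi\log p\ll\sqrt n\qquad\text{and}\qquad R\gg\sqrt{\frac{s_\gamma\log(ep_z/s_\gamma)}{n}}+\frac{s_\psi\log p}{n}.\tag{1}$$
For instruments of fixed strength, GKCS need $s_\gamma\ll(n/\log^2p)^{1/3}$ and $s_\psi\ll\sqrt n/\log p$. Condition (1) allows both to be of any order below $n/\log p$.

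### 1.2 Prior Work and Contribution

To our knowledge, the theorem of GKCS remains the best guarantee for this problem when $p>n$. Their test is implemented by Koo et al. (2023). Related work concerns the treatment effect or overidentification. Belloni et al. (2012) allow nearly $n/\log p$ relevant instruments by sample splitting, with low dimensional controls. Chernozhukov et al. (2015) allow high dimensional controls, with all sparsities below $\sqrt n$. Fan et al. (2022) allow heteroskedasticity, but require an approximately sparse precision matrix and sparsities below $n^{1/3}$.

We make three contributions. First, we construct a test with correct size under essentially the first condition of (1) alone, and with the DWH power under both (Theorems 1 and 2). Second, we prove that every term of (1) is necessary, with no upper limit on the sparsities (Theorem 3). Third, we obtain the minimax separation rate, including the range where it is slower than the parametric rate (Theorem 4).

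Several ingredients come from earlier work. Testing residuals against weights nearly orthogonal to the covariates, including a bound on the largest weight, is due to Janková et al. (2020), who build on Shah and Bühlmann (2018). Keeping the covariates selected in the first stage follows Belloni et al. (2014). Our first-stage estimators use the debiasing of Zhang and Zhang (2014) and Javanmard and Montanari (2014), the penalties of Birgé and Massart (2001), and a version of the quotient property of Wojtaszczyk (2010). The priors in our lower bounds adapt those of Ingster et al. (2010) and Cai and Guo (2017). Such priors are normally used for sparsity below $\sqrt p$, as in Xie and Huang (2026). To pass that limit in Theorem 3, we compare two sparse mixtures with each other, and we show that an efficient test must reveal the direction of $\gamma$.

## 2 Instrumental Variables Regression and the DWH Benchmark

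### 2.1 Notation

Put $L=\log\max\{p,n\}$ and $\lambda=\sqrt{L/n}$. For $v\in\mathbb R^n$ let $\|v\|_n=\|v\|_2/\sqrt n$. For a set $T$ of variables, $W_T$ and $X_T$ contain the columns of $W$ and $X$ that belong to $T$. For a coefficient vector $h$, $h_T$ is $h$ with the entries outside $T$ set to zero. The projections onto the column space of $F$ and its complement are $P_F$ and $P_{F^\perp}$.

Fix $0<\alpha<1$, let $z$ be the upper $\alpha/2$ normal quantile, and let $G(\alpha,B)=1-\Phi(z-B)+\Phi(-z-B)$. We write $a_n\ll b_n$ for $a_n/b_n\to0$, and "w.h.p." for "with probability tending to one". Limits hold along every sequence of distributions that meets the stated conditions, so they are uniform.

### 2.2 Model and Definitions

We observe $n$ i.i.d. copies from
$$Y_i=D_i\beta+X_i'\phi+\delta_i,\qquad D_i=Z_i'\gamma+X_i'\psi+\epsilon_i.\tag{2}$$
Write $W_i=(Z_i',X_i')'$, $\eta=(\gamma',\psi')'$ and $\Lambda=E(W_iW_i')$. Let $\Sigma$ be the covariance matrix of $(\delta_i,\epsilon_i)$. For a fixed $M\ge10$ and all $h,t$, we assume the following.

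- **(A1)** $Ee^{h'W_i}\le e^{M\|h\|_2^2/2}$, and the eigenvalues of $\Lambda$ are at least $1/M$.
- **(A2)** $E(e^{t\epsilon_i}\mid W_i)\le e^{Mt^2/2}$ and $\Sigma_{22}\ge1/M$.
- **(A3)** $\delta_i=\rho\epsilon_i+\tau_i$, where $|\rho|\le M$, $E(e^{t\tau_i}\mid W_i,\epsilon_i)\le e^{Mt^2/2}$ and $\sigma_i^2=\operatorname{Var}(\tau_i\mid W_i,\epsilon_i)\ge1/M$.

These conditions force the corresponding means to vanish and the variances to be at most $M$. They cover the Gaussian errors of GKCS. GKCS state their theorem for abstract reduced-form estimators, and (A1) is the usual design condition under which their high dimensional examples qualify. Since $\rho=\Sigma_{12}/\Sigma_{22}$, the hypothesis of no endogeneity is $H_0:\rho=0$.

From now on $s_\phi,s_\gamma,s_\psi$ are positive integers that bound the numbers of nonzero entries, with $s_\gamma\le p_z$ and $s_\phi,s_\psi\le p_x$. Put
$$s=s_\gamma+s_\psi,\qquad d=s_\gamma\log(ep_z/s_\gamma),\qquad R_*=\sqrt{d/n}+s_\psi L/n .$$

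### 2.3 The DWH Benchmark

Let $\Lambda_{Z|X}$ be the covariance matrix of $Z_i$ after linear adjustment for $X_i$. Define
$$\mu^2=\frac{\gamma'\Lambda_{Z|X}\gamma}{\Sigma_{22}},\qquad R^2=\frac{\mu^2}{1+\mu^2},\qquad B=\frac{\sqrt{n\Sigma_{22}}\,|\rho|R}{\sigma},\tag{3}$$
where $B$ is defined when $\sigma_i^2$ equals a constant $\sigma^2$. If $\Sigma_{12}=\Delta_1/\sqrt n$, then $B$ is asymptotic to $|\Delta_1|R/\sqrt{\Sigma_{11}\Sigma_{22}}$. Thus $G(\alpha,B)$ is the fixed dimensional power of the DWH test, equation (10) of GKCS.

Let $\mathcal P(R_n)$ be the class of distributions that satisfy (2), (A1)–(A3) and the sparsity bounds, and have constant $\sigma_i^2$ and $R\ge R_n$.

**Definition 1.** *Tests $\varphi_n$ attain the benchmark on $\mathcal P(R_n)$ if*
$$\limsup_n\sup_{\mathcal P(R_n),\,\rho=0}E\varphi_n\le\alpha,\qquad\liminf_n\inf_{\mathcal P(R_n)}\{E\varphi_n-G(\alpha,B)\}\ge0 .$$

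## 3 A Test That Attains the Benchmark

The construction uses three constants. The constant $c_0$ is sufficiently small and $A$ is sufficiently large, both depending only on $M$. The constant $A'$ is sufficiently large given $M$ and $A$.

### 3.1 Well-Behaved First Stages

For a set $T$ of $k_z$ instruments and $k_x$ covariates, define
$$\operatorname{pen}(T)=k_z\log(ep_z/k_z)+(k_x+1)L,\tag{4}$$
with the first term equal to zero if $k_z=0$.

**Definition 2.** *A first stage is a set $\widehat T$ and a vector $\widehat\gamma$, both functions of $(D,W)$ only. It is well-behaved if*

*(F1) $|\widehat T|=o_p(n)$ and, w.h.p., $\operatorname{pen}(\widehat T)\le c_0n$ and $\|\psi_{\widehat T^c}\|_2\le M$.*

*It has accuracy $r_n$ if, in addition,*

*(F2) $\operatorname{pen}(\widehat T)/n+\|W\eta_{\widehat T^c}\|_n^2+\lambda\|\psi_{\widehat T^c}\|_1+\|Z(\widehat\gamma-\gamma)\|_n=O_p(r_n)$.*

We give three examples. The last two correct an initial estimate $\widetilde\eta=(\widetilde\gamma',\widetilde\psi')'$ along unit vectors $u\in\mathbb R^{p_z}$ by
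$$\widehat t(u)=u'\widetilde\gamma+w(u)'(D-W\widetilde\eta)/n.\tag{5}$$
Here $w(u)$ is the shortest vector $w$ that meets the constraints listed below, with $\bar u=(u',0')'\in\mathbb R^p$. If no vector of length at most $A\sqrt n$ meets them, then $w(u)=0$.

1. **(Lasso)** Let $\widetilde\eta$ minimize $\|D-W\eta\|_n^2+2A\lambda\|\eta\|_1$, and let $\widehat\gamma=\widetilde\gamma$. Let $\widehat T=\{j:|\widetilde\eta_j|>\lambda\}$, cut down to the $\lfloor c_0n/(4L)\rfloor$ largest entries if necessary.

2. **(Thresholded debiased Lasso)** Keep $\widetilde\eta$ and $\widehat T$ from Example 1, and use the constraint $\|W'w/n-\bar u\|_\infty\le2A\lambda$. For the coordinate vectors $u_j$, set $\widehat\gamma_j=\widehat t(u_j)\mathbf 1\{|\widehat t(u_j)|>A'\lambda\}$.

3. **(Subset search)** Let $\widehat T$ minimize $\|P_{W_T^\perp}D\|_2^2+A\operatorname{pen}(T)$, and let $\widetilde\eta$ be a least squares fit on $\widehat T$. Use the constraints $\|(W'w/n-\bar u)_J\|_2\le A\sqrt{\operatorname{pen}(J)/n}$ for all sets $J$. For each nonempty set $J$ of instruments, fix a $1/2$-net $\mathcal U_J$ of the unit vectors supported on $J$, with at most $5^{|J|}$ points. Put $\pi(k)=A'\sqrt{k\log(ep_z/k)/n}$ and $\pi(0)=0$. Let $\widehat\gamma$ minimize $\Psi(g)+3\pi(\|g\|_0)$, where
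$$\Psi(g)=\max_J\max_{u\in\mathcal U_J}\{\widehat t(u)-u'g-\pi(|J|)\}.$$

**Proposition 1.** *Assume (A1), (A2) and $L\ll n$.*

*(a) Examples 1 and 2 are well-behaved if $\|\psi\|_2\le M$ or if $sL\ll n$.*

*(b) If $sL\ll n$, Example 1 has accuracy $\sqrt{sL/n}$. If $s\le\sqrt{n/L}$, Example 2 has accuracy $\sqrt{s_\gamma L/n}$.*

*(c) If $R_*\to0$, Example 3 is well-behaved with accuracy $R_*$.*

### 3.2 The Test Statistic

Put $\omega=\{n(|\widehat T|+1)\}^{-1/4}$ and
$$\mathcal K=\{w\in\mathbb R^n:\ \|w\|_2\le1,\ \|w\|_\infty\le\omega,\ \|X'w\|_\infty\le A\sqrt L,\ D'w=0,\ X_{\widehat T}'w=0\}.\tag{6}$$
Let $v$ be an extreme point of $\mathcal K$ that maximizes $w'Z\widehat\gamma$, chosen as a function of $(D,W)$. With $\Pi=P_{(D,W_{\widehat T})^\perp}$, let
$$\widehat\phi\in\arg\min_f\ \|\Pi(Y-Xf)\|_n^2+2A\lambda\|f\|_1,\qquad\widehat\tau=\Pi(Y-X\widehat\phi).\tag{7}$$
We reject $H_0$ when $|Q^*|\ge z$, where
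$$Q^*=\frac{U}{\widehat\sigma},\qquad U=v'(Y-X\widehat\phi),\qquad\widehat\sigma^2=\sum_{i=1}^nv_i^2\widehat\tau_i^2.\tag{8}$$
Given the first stage, only convex programs are needed.

The statistic of GKCS compares the reduced forms of $Y$ and $D$, so errors in both affect its null distribution. In (8), the first stage only chooses the weights. It therefore has to be accurate only for power, and only relative to $R$.

### 3.3 Properties of the Test

**Theorem 1.** *Assume (A1)–(A3), a well-behaved first stage, and $s_\phi L\ll\sqrt n$. Under $H_0$, $P(|Q^*|\ge z)\to\alpha$.*

Theorem 1 allows heteroskedastic errors. With the Lasso first stage and $\|\psi\|_2\le M$, the vector $\psi$ may be dense and $\gamma$ is arbitrary. In particular, $\gamma$ may be dense or zero.

**Theorem 2.** *In addition, suppose that $\sigma_i^2$ is constant and that the first stage has accuracy $r_n\ll R$. Then, for every sequence of values of $\rho$,*
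$$\liminf_n\{P(|Q^*|\ge z)-G(\alpha,B)\}\ge0 .$$

Suppose $p\ge n$. The conditions of GKCS imply $s\le\sqrt{n/L}$ and $\sqrt{s_\gamma L/n}\ll R$. So Example 2 covers their whole range in polynomial time.

The power also improves. When the covariance of their debiased estimator is that of least squares, their power formula is $G(\alpha,B)$ with $\mu^2$ replaced by
$$\|\gamma\|_2^4\big/\big(\Sigma_{22}\,\gamma'\Lambda_{Z|X}^{-1}\gamma\big).$$
By the Cauchy–Schwarz inequality, this is smaller than $\mu^2$ unless $\gamma$ is an eigenvector of $\Lambda_{Z|X}$.

## 4 The Limits of Endogeneity Testing

### 4.1 When the Benchmark Can Be Attained

**Theorem 3.** *Suppose that $p_x\ge\max\{n^{1+\nu},p_z^\nu\}$ for some fixed $\nu>0$, that $s_\gamma\ge2$, and that $0<R_n\le1/2$.*

*(a) Tests that attain the benchmark on $\mathcal P(R_n)$ exist if and only if*
$$s_\phi L\ll\sqrt n\qquad\text{and}\qquad R_*\ll R_n .$$
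*In that case $Q^*$ with the subset search first stage attains it. The conditions remain necessary if $\mathcal P(R_n)$ is restricted to Gaussian distributions.*

*(b) If $\varphi_n$ has asymptotic size at most $\alpha$ on $\mathcal P(R_n)$, then for each $t>0$,*
$$\limsup_n\inf_{\mathcal P(R_n),\,B=t}E\varphi_n\le G(\alpha,t).$$

Part (b) shows that the benchmark cannot be uniformly improved. The sufficiency in (a) uses neither the lower bound on $p_x$ nor $s_\gamma\ge2$.

Each term in (1) has its own cause. The covariates in the outcome equation can imitate endogeneity. The direction of $\gamma$ has to be learned. Finally, the covariates in the first stage can conceal part of the strength of an instrument.

### 4.2 The Minimax Separation Rate

For $0<R_n,\rho_n\le1/2$, let
$$\mathcal R_n=\inf_\varphi\Big\{\sup_{\mathcal P(R_n),\,\rho=0}E\varphi+\sup_{\mathcal P(R_n),\,|\rho|\ge\rho_n}E(1-\varphi)\Big\},\qquad\rho_*=\frac1{R_n}\Big(\frac1{\sqrt n}+\frac{s_\phi L}n\Big).$$

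**Theorem 4.** *(a) If $R_n\gg R_*$ and $\rho_n\gg\rho_*$, then $\mathcal R_n\to0$.*

*(b) Suppose that $L=O(\log p_x)$ and that, for some fixed $\nu<1/2$, $s_\phi,s_\psi\le p_x^\nu$ and $s_\gamma\le p_z^\nu$. If $R_n\ll R_*$ or $\rho_n\ll\rho_*$, then $\mathcal R_n\to1$.*

In the range of part (b), $R_*$ is therefore a threshold. Below it, even endogeneity of fixed size cannot be detected. Above it, the rate does not depend on $s_\gamma$ or $s_\psi$.

## 5 Conclusion and Discussion

Condition (1) describes exactly when high dimensional covariates cost nothing in local power. Only the outcome equation has to be sparser than $\sqrt n/\log p$.

Two questions remain open. First, subset search takes exponential time. When $\log(ep_z/s_\gamma)$ is of order $L$, Examples 1 and 2 reach the same threshold if $s_\psi=O(s_\gamma)$ or $s\le\sqrt{n/L}$. We do not know whether polynomial time suffices in general, and Xie and Huang (2026) give evidence of a computational barrier in a related problem. Second, Theorem 4(b), unlike Theorem 3, is limited to sparsities below the square root of the dimension.

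We have assumed valid instruments throughout. Our tuning constants are chosen for the proofs and have not been calibrated for finite samples.

---

# Supplement

## A Proofs of the Theorems

The lemmas stated here are proved in Section B.

### A.1 Proof of Theorems 1 and 2

Put $\xi=\rho\Pi\epsilon$, $\Delta_n=s_\phi L/\sqrt n+\sqrt n\|\xi\|_n^2$ and $\sigma_v^2=\sum_iv_i^2\sigma_i^2$.

**Lemma 1.** *Assume (A1)–(A3), (F1) and $s_\phi L\ll n$. Then $\|v\|_2=1$ w.h.p., and*
$$U=v'\tau+\rho v'\epsilon+O_p(\Delta_n),\qquad\widehat\sigma=\sigma_v+o_p(1)+O_p(\Delta_n^{1/2}).\tag{9}$$

**Lemma 2.** *If also (F2) holds with $r_n\ll R$ and $\sigma_i^2$ is constant, then*
$$-v'\epsilon\ge(1-o_p(1))\sqrt{n\Sigma_{22}}\,R,\qquad\sqrt n\|\xi\|_n^2\le o_p(1)B .$$

Given $(D,W)$, the vector $v$ is fixed and the $\tau_i$ are independent with mean zero. When $\|v\|_2=1$, we have $\sigma_v^2\in[1/M,M]$ and $\sum_i|v_i|^3\le n^{-1/4}$. By the Berry–Esseen theorem, the conditional distribution function of $v'\tau/\sigma_v$ is then within $Cn^{-1/4}$ of $\Phi$. Under $H_0$ we have $\xi=0$ and $\Delta_n\to0$, so (9) proves Theorem 1.

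For Theorem 2, it suffices to consider subsequences on which $B$ converges in $[0,\infty]$. Lemma 2 gives $\Delta_n=o_p(1+B)$.

If $B\to\infty$, then $|U|\ge(1-o_p(1))\sigma B$ and $\widehat\sigma=o_p(B)$, so the power tends to one.

If $B$ is bounded, the remainders in (9) are $o_p(1)$, so the power is $E\,G(\alpha,\rho v'\epsilon/\sigma)+o(1)$. The function $G(\alpha,\cdot)$ is even, Lipschitz and increasing on $[0,\infty)$. Lemma 2 therefore bounds the power below by $G(\alpha,B)-o(1)$. ∎

### A.2 Proof of Theorem 3

Sufficiency follows from Theorems 1 and 2 and Proposition 1(c). The rest of the proof needs three lemmas. The first is a Neyman–Pearson bound with a stability statement.

**Lemma 3.** *Let $m=m(D,W)\in\mathbb R^n$, and let $(D,W)$ have a law under which $\|m\|_2\to t>0$ in probability. Under $P_0$ and $P_\pm$, let $Y$ given $(D,W)$ be $N(0,I)$ and $N(\pm m,I)$. Put $\varphi_m=\mathbf 1\{|m'Y|\ge z\|m\|_2\}$. If $\limsup E_0\varphi\le\alpha$, then*
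$$\limsup\tfrac12(E_+\varphi+E_-\varphi)\le G(\alpha,t).$$
*If this average power converges to $G(\alpha,t)$, then $E_0|\varphi-\varphi_m|\to0$.*

We describe distributions by a single observation, built from independent standard normal variables and vectors $\tau^0,\epsilon^0,Z^0,X^0$. The *plain model* has $W=(Z^0,X^0)$ and
$$D=Z'\gamma+\epsilon^0,\qquad Y=b(R^2D-Z'\gamma)+\tau^0,\qquad R^2=\frac{\|\gamma\|_2^2}{1+\|\gamma\|_2^2}.\tag{10}$$
Here $R^2D-Z'\gamma=\epsilon^0-(1-R^2)D$, and this variable has variance $R^2$. So (10) is an instance of (2) with $\phi=\psi=0$, $\rho=b$ and $B=\sqrt n|b|R$.

**Lemma 4.** *Let $|b|\le1/2$, $\|u\|_2^2\le4/3$ and $g\ge0$. Put $\theta_b=\|u\|_2^2/\{1+(1+b^2)\|u\|_2^2\}$, with $b=0$ in (I), and suppose $\theta_b\le1/2$. Each of the following is an instance of (2), with the eigenvalues of $\Lambda$ in $[1/5,5]$.*

*(I) For $g>0$, let*
$$Z=Z^0,\quad X=X^0+u(\tau^0+Z_1),\quad D=gZ_1+\epsilon^0,\quad Y=\tau^0.$$
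*Then $\psi=0$, $\phi\propto u$, $\|\gamma\|_0=1$, $\rho=\theta_0/g$, $\Sigma_{22}=1$, $\sigma^2=1-\theta_0$ and $\mu^2=g^2/(1+\theta_0)$.*

*(II) Let*
$$Z=Z^0,\quad X=X^0+u(\epsilon^0-b\tau^0-Z_1),\quad D=gZ_1+\epsilon^0,\quad Y=b\Big(\epsilon^0-\frac D{1+g^2}\Big)+\tau^0.$$
*Then $\phi=0$, $\psi\propto u$, $\|\gamma\|_0\le1$ and $\mu^2=(g+\theta_b)^2/(1-\theta_b^2)$.*

*(III) Let*
$$Z=Z^0+u(\epsilon^0-b\tau^0),\quad X=X^0,\quad D=\epsilon^0,\quad Y=\tau^0.$$
*Then $\phi=\psi=0$, $\gamma\propto u$ and $R^2=\theta_b$.*

*In (II) and (III), $\Sigma_{22}=1-\theta_b$, $\rho=b/(1-\theta_b)$ and $3/4\le\sigma^2\le1$. In particular $B\ge\sqrt n|b|R$.*

We draw $u\in\mathbb R^q$ from the following *$k$-sparse prior*. Take $k$ disjoint blocks of $\lfloor q/k\rfloor$ coordinates. Independently in each block, give one uniformly chosen coordinate the value $\pm a$ with a uniform sign. Then $\|u\|_2^2=ka^2$ is not random.

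**Lemma 5.** *Let $(\zeta,\widetilde\zeta,V)$ be a centered Gaussian observation with $\operatorname{Var}\zeta,\operatorname{Var}\widetilde\zeta\le3$. Let $F^0\sim N(0,I_q)$ be independent of it. Consider the laws of $n$ copies of $(V,F^0+u\zeta)$ and of $(V,F^0+u\widetilde\zeta)$, each mixed over the $k$-sparse prior. Their total variation distance tends to zero if*
$$\frac{k^2}q\,e^{12na^2}\,na^2\operatorname{Var}(\zeta-\widetilde\zeta)\to0.\tag{11}$$

**Proof of (b).** Apply Lemma 3 to (10) with one relevant instrument, $R=1/2$, and $b\in\{0,\pm2t/\sqrt n\}$.

**Proof of necessity in (a).** Suppose $\varphi$ attains the benchmark. It then does so on the smaller class with $R_n$ replaced by $\max\{R_n,n^{-1/2}\}$. Since $R_*\ge n^{-1/2}$, we may assume $R_n\ge n^{-1/2}$. The assumption on $p_x$ gives
$$L\le C\log p_x,\qquad n/p_x\le p_x^{-\nu/(1+\nu)}.$$
In each step we suppose that one condition fails along a subsequence, and we work on that subsequence.

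*Step 1: $s_\phi L\ll\sqrt n$.* Suppose $s_\phi L\ge c_1\sqrt n$. Use (I) with $g=1$, $k=\lceil c_1\sqrt n/L\rceil\le s_\phi$ and $\|u\|_2^2=c_2/\sqrt n$.

Then $k^2\le Cn$ and $na^2\le c_2L/c_1$. So (11) holds with $\widetilde\zeta=0$ if $c_2$ is small. The mixture therefore approaches the law with $u=0$, which is a null distribution in $\mathcal P(R_n)$. The average power is at most $\alpha+o(1)$.

But every component lies in $\mathcal P(R_n)$ and has $B\to c_2/\sqrt2$. Since $G(\alpha,c_2/\sqrt2)>\alpha$, this is a contradiction.

*Step 2: $d\ll nR_n^2$.* Suppose $nR_n^2\le C_1d$ with $C_1\ge1$. Put $d'=\min\{d,n\}$, so that $nR_n^2\le C_1d'$. We will use $\varphi$ to estimate $\gamma$ better than is possible.

Consider unit vectors in $\mathbb R^{p_z-1}$ from the support of the $(s_\gamma-1)$-sparse prior. The Gilbert–Varshamov bound with relative Hamming distance $1/4$ gives $N\ge2$ such vectors $w_j$ with mutual distances at least $1/2$ and $\log N\ge cd$. After discarding some, we have $cd'\le\log N\le n/64$.

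With $g=R_n/\sqrt{1-R_n^2}$ and a small constant $\kappa\le1/2$, put
$$\gamma_j=g\big(\sqrt{1-\kappa^2},\ \kappa w_j'\big)'.$$
Let $\mathcal L_j$ be the law of the sample $(D,W)$ in (10) with $\gamma=\gamma_j$. For small $\kappa$,
$$\mathrm{KL}(\mathcal L_j,\mathcal L_l)=\tfrac n2\|\gamma_j-\gamma_l\|_2^2\le3\kappa^2C_1d'\le\tfrac12\log N .$$

Put $m_j=(R_n^2D-Z\gamma_j)/(\sqrt nR_n)$. The values $b=\pm1/(\sqrt nR_n)$ in (10) give $B=1$. Define
$$\operatorname{dist}(\varphi,\varphi')=\int|\varphi-\varphi'|\,dN(0,I_n),$$
where the integral is over $Y$ with $(D,W)$ fixed. Lemma 3 applies along any sequence of indices $j$. Hence $\operatorname{dist}(\varphi,\varphi_{m_j})\to0$ in $\mathcal L_j$-probability, uniformly in $j$.

Next we separate the tests $\varphi_{m_l}$. For one observation from $\mathcal L_j$, write $y_l=R_n^2D-Z'\gamma_l=y_j+Z'h$, where $h=\gamma_j-\gamma_l$. Then
$$\kappa g/2\le\|h\|_2\le2\kappa g,\qquad E(y_jZ'h)=-(1-R_n^2)\|h\|_2^2/2 .$$
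So the correlation of $y_j$ and $Z'h$ is at most $1/2$ in absolute value. The $L^2$ distance from $y_l$ to the line through $y_j$ is therefore at least $\kappa R_n/3$, while $y_l$ has $L^2$ norm at most $3R_n$.

By the standard singular value bound for Gaussian matrices, sample norms and $L^2$ norms on the span of $y_j,y_l$ agree within a factor 2, except with probability $2e^{-n/32}$. Take a union bound over $l$. Then w.h.p. the sine of the angle between $m_j$ and every other $m_l$ is at least $\kappa/36$. On this event, $\operatorname{dist}(\varphi_{m_j},\varphi_{m_l})\ge c_\kappa>0$ for all $l\ne j$.

Thus $\widehat j=\arg\min_l\operatorname{dist}(\varphi,\varphi_{m_l})$ is a function of $(D,W)$ with $\min_j\mathcal L_j(\widehat j=j)\to1$. Birgé's inequality (Massart, 2007, Corollary 2.18) gives, for $N\ge2$,
$$\min_j\mathcal L_j(\widehat j=j)\le\max\Big\{0.85,\ \max_{j,l}\mathrm{KL}(\mathcal L_j,\mathcal L_l)/\log N\Big\}.$$
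The right side is $0.85$, a contradiction.

*Step 3: $s_\psi L\ll nR_n$.* Steps 1 and 2 give $L\ll\sqrt n$ and $\sqrt nR_n\to\infty$. Suppose $nR_n\le C_2s_\psi L$. Use (II) with
$$g=\frac{R_n}{\sqrt{1-R_n^2}},\qquad b=\pm\frac1{\sqrt nR_n},\qquad k=\Big\lceil\frac{nR_n}{C_2L}\Big\rceil\le s_\psi,\qquad\|u\|_2^2=c_3R_n .$$
Then $\mu\ge g+\theta_b\ge(1+c)g$. Hence $R\ge(1+c')R_n$ and $B\ge1+c'$ for a constant $c'>0$. The power, averaged over $u$ and the sign of $b$, must be at least $G(\alpha,1+c')-o(1)$.

Now replace $\zeta=\epsilon^0-b\tau^0-Z_1$ by $\widetilde\zeta=\epsilon^0-Z_1$ in the definition of $X$. Since $nR_n/L\to\infty$, we have
$$k^2\operatorname{Var}(\zeta-\widetilde\zeta)=k^2b^2\le Cn,\qquad na^2\le c_3C_2L .$$
So (11) holds for small $c_3$, and the replacement changes the average power by $o(1)$.

After the replacement, $(D,W)$ has the same law as in the mixture of (II) with $b=0$. That is a mixture of null distributions in $\mathcal P(R_n)$. Moreover, $Y$ given $(D,W)$ is $N(\pm m,I)$, where $m=|b|(R_n^2D-gZ_{\cdot1})$ and $\|m\|_2\to1$ in probability. Lemma 3 bounds the average power by $G(\alpha,1)+o(1)$, a contradiction. ∎

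### A.3 Proof of Theorem 4

**(a)** Choose $c_n$ with $1+s_\phi L/\sqrt n\ll c_n\ll\sqrt n\rho_nR_n$. Use Example 3 and reject when $|U|>c_n$.

Under $H_0$, Lemma 1 gives $U=O_p(1+s_\phi L/\sqrt n)$. If $|\rho|\ge\rho_n$, Lemmas 1 and 2 give $|U|\ge(1-o_p(1))\sigma B$, and $\sigma B\gg c_n$. Both error probabilities tend to zero.

**(b)** By passing to subsequences, we may assume one of four cases. In each we exhibit a null mixture and an alternative mixture whose total variation distance tends to zero.

1. *$\rho_nR_n\ll n^{-1/2}$.* Use (10) with one relevant instrument, $R=R_n$ and $b\in\{0,\rho_n\}$. The Kullback–Leibler divergence is $n\rho_n^2R_n^2/2\to0$.

2. *$\rho_nR_n\ll s_\phi L/n$.* Use (I) with $g=\sqrt2R_n$, $k=s_\phi$ and $\theta_0=\rho_ng$. Then $\rho=\rho_n$, $R\ge R_n$ and $na^2=o(L)$. So (11) holds with $\widetilde\zeta=0$, and the mixture approaches the null distribution with $u=0$.

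3. *$R_n\ll s_\psi L/n$.* Use (II) with $g=0$ and $k=s_\psi$. For each $b\in\{0,\rho_n\}$, choose $\|u\|_2^2\le8R_n/3$ so that $\theta_b=R_n$. Then $R=R_n$ and $na^2=o(L)$. By (11) with $\widetilde\zeta=0$, both mixtures approach the law under which all variables are independent standard normal.

4. *$nR_n^2\ll d$.* Argue as in case 3, using (III) with $k=s_\gamma$ and $\theta_b=R_n^2$. Now $na^2=o(\log(ep_z))$. The left side of (11) is at most $p_z^{2\nu-1}(ep_z)^{o(1)}\,o(\log(ep_z))$, which tends to zero whether or not $p_z$ is bounded. ∎

## B Proofs of Key Lemmas

### B.1 Two Preliminary Bounds

The function $\operatorname{pen}$ is increasing and subadditive, and $|T|\le\operatorname{pen}(T)\le2(|T|+1)L$. At most $e^{\operatorname{pen}(T)-L}$ sets have the same $k_z$ and $k_x$ as $T$. Hence
$$\sum_Te^{-2\operatorname{pen}(T)}\le3e^{-2L}.\tag{12}$$

Let $\mathcal H$ be the linear span of $\epsilon_1$ and the coordinates of $W_1$, with $L^2$ norm $\|\cdot\|_P$. For $y\in\mathcal H$, let $\mathbf y\in\mathbb R^n$ be its vector of sample values. Let $\mathcal H_T$ be the span of $D_1$, $Z_1'\gamma$ and the $W_{1j}$ with $j\in T$. Define the norm
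$$\|y\|_*=\inf\Big\{\sum_T\sqrt{\operatorname{pen}(T)}\,\|y^T\|_P:\ y=\sum_Ty^T,\ y^T\in\mathcal H_T\Big\}.$$

**Lemma 6.** *With probability at least $1-2/n$, the following holds for all $y\in\mathcal H$ and all sets $I$ of $k\le n/2$ observations, with $C$ depending only on $M$:*
$$\big|\|\mathbf y_{I^c}\|_2-\sqrt{n-k}\,\|y\|_P\big|\le C\big(\|y\|_*+\sqrt{k\log(en/k)}\,\|y\|_P\big).$$

*Proof.* We use the matrix deviation inequality (Liaw et al., 2017; Vershynin, 2018, Section 9.1). Let $F$ have $m$ independent isotropic rows of sub-Gaussian norm at most $K$, and let $\mathcal T$ be a bounded set. With probability at least $1-2e^{-t^2}$,
$$\sup_{x\in\mathcal T}\big|\|Fx\|_2-\sqrt m\|x\|_2\big|\le CK^2\Big(E\sup_{x\in\mathcal T}g'x+t\sup_{x\in\mathcal T}\|x\|_2\Big),$$
where $g$ is standard normal. By (A1) and (A2), this applies in an orthonormal basis of $\mathcal H$, with $K$ depending only on $M$.

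Take $\mathcal T=\{y:\|y\|_*+\sqrt{k\log(en/k)}\,\|y\|_P\le1\}$. Since $\|y\|_*\ge\sqrt L\|y\|_P$, its radius is at most $\{L+k\log(en/k)\}^{-1/2}$. Its Gaussian width is at most $E\max_T\|P_{\mathcal H_T}g\|_2/\sqrt{\operatorname{pen}(T)}$. This is bounded, by Gaussian concentration, (12) and $\dim\mathcal H_T\le|T|+2$.

Take $t^2=2L+k\log(en/k)$ and a union bound over $I$ and $k$. Homogeneity finishes the proof. ∎

We work on this event from now on. Since $\|W_1'h\|_*\le C\sqrt L\|h\|_1$, we obtain for all $h$
$$\|h\|_2\le C(\|Wh\|_n+\lambda\|h\|_1),\qquad\|Wh\|_n\le C(\|h\|_2+\lambda\|h\|_1).\tag{13}$$
Also, $\|Wh\|_n$ and $\|h\|_2$ agree within constant factors whenever $\operatorname{pen}(\operatorname{supp}h)=o(n)$.

Next let $\|\psi_{T^c}\|_2\le M$, and let $y=x+X_1'f$, where $x\in\mathcal H_T$ and $f$ vanishes on $T$. Let $b$ be the coefficient of $\epsilon_1$ in $y$. The coefficients of the covariates outside $T$ are then $f+b\psi_{T^c}$, so
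$$M\|y\|_P^2\ge b^2+\|f+b\psi_{T^c}\|_2^2 .$$
It follows that $\|f\|_2\le C\|y\|_P$, and hence $\|x\|_P\le C\|y\|_P$. Lemma 6 now gives
$$\|\mathbf y_{I^c}\|_2\ge\Big\{\sqrt{n-k}-C\sqrt{\operatorname{pen}(T)}-C\sqrt{k\log(en/k)}\Big\}\|y\|_P-C\sqrt L\|f\|_1.\tag{14}$$
The constants in (13) and (14) depend only on $M$.

The second bound is the standard Lasso argument (Bickel et al., 2009).

**Lemma 7.** *Let $y=Vf+\xi+\zeta$, with $\|f\|_0\le k$ and $\|V'\zeta\|_\infty\le An\lambda/2$. Let $\widehat f$ minimize $\|y-Vf\|_n^2+2A\lambda\|f\|_1$ over $f$. Suppose that $h=\widehat f-f$ satisfies $\|h\|_2\le C(\|Vh\|_n+\lambda\|h\|_1)$. If $k\lambda^2\to0$, then for large $n$,*
$$\|Vh\|_n^2+\lambda\|h\|_1\le C(k\lambda^2+\|\xi\|_n^2).$$

*Proof.* Comparing the objective at $\widehat f$ and at $f$ gives
$$\|Vh-\xi\|_n^2+A\lambda\|h\|_1\le\|\xi\|_n^2+4A\lambda\sqrt k\|h\|_2 .$$
Use $\|Vh\|_n^2\le2\|Vh-\xi\|_n^2+2\|\xi\|_n^2$. By hypothesis, the last term above is at most $\frac14\|Vh\|_n^2+Ck\lambda^2+o(1)\lambda\|h\|_1$. Rearranging proves the claim. ∎

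### B.2 Proof of Lemma 1

*Length of $v$.* If $\|v\|_2<1$, then $v$ is a vertex of the polytope defined by the linear constraints in (6). So at least $n$ of those constraints are active. At most $|\widehat T|+1$ are equalities and at most $\omega^{-2}$ are coordinate bounds, and both numbers are $o_p(n)$.

Thus w.h.p. there are $k=\lceil n/L\rceil$ covariates with $|X_{\cdot j}'v|=A\sqrt L$. Let $h$ carry the signs of $X_{\cdot j}'v$ on these covariates and vanish elsewhere. By (13),
$$kA\sqrt L=v'Xh\le\|Xh\|_2\le C(\sqrt{nk}+k\sqrt L)\le2Ck\sqrt L .$$
This is impossible for large $A$.

*Numerator.* We have $\Pi Y=\Pi X\phi_{\widehat T^c}+\xi+\Pi\tau$, and $\widehat\phi$ vanishes on $\widehat T$. Put $h=\widehat\phi-\phi_{\widehat T^c}$.

Apply (14) with $k=0$ and $\mathbf y=\Pi Xh$. For small $c_0$, this gives $\|h\|_2\le C(\|\Pi Xh\|_n+\lambda\|h\|_1)$.

The matrix $\Pi$ is a function of $(D,W)$, and the columns of $X$ have norm at most $C\sqrt n$. So (A3) and a union bound give $\|X'\Pi\tau\|_\infty\le An\lambda/2$ w.h.p. Lemma 7 yields
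$$\|\Pi Xh\|_n^2+\lambda\|h\|_1\le C\Delta_n/\sqrt n .$$
Since $v$ is orthogonal to $D$ and $X_{\widehat T}$, we have $U=v'\tau+\rho v'\epsilon-v'Xh$. Finally, $|v'Xh|\le A\sqrt L\|h\|_1\le C\Delta_n$.

*Denominator.* Given $(D,W)$, the sum $\sum_iv_i^2\tau_i^2$ has mean $\sigma_v^2$ and variance at most $C\omega^2\le Cn^{-1/2}$. Its square root differs from $\widehat\sigma$ by at most $\omega\|\widehat\tau-\tau\|_2$, where
$$\widehat\tau-\tau=\xi-\Pi Xh-(I-\Pi)\tau .$$
We have $\omega^2\|\xi-\Pi Xh\|_2^2\le C\Delta_n$. The conditional mean of $\omega^2\|(I-\Pi)\tau\|_2^2$ is at most $M\{(|\widehat T|+1)/n\}^{1/2}=o_p(1)$. ∎

### B.3 Proof of Lemma 2

Since $\xi=-\rho\Pi W\eta_{\widehat T^c}$, (F2) gives $\sqrt n\|\xi\|_n^2\le\sqrt n\rho^2O_p(r_n)\le o_p(1)B$.

The constraints in (6) give $-v'\epsilon=v'Z\gamma+v'X\psi_{\widehat T^c}$. By the choice of $v$,
$$-v'\epsilon\ge\max_{w\in\mathcal K}w'Z\gamma-2\|Z(\widehat\gamma-\gamma)\|_2-A\sqrt L\|\psi_{\widehat T^c}\|_1=\max_{w\in\mathcal K}w'Z\gamma-O_p(\sqrt n\,r_n).$$

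The minimax theorem on the unit ball gives
$$\max_{w\in\mathcal K}w'Z\gamma=\inf_{x,f,o}\big\{\|Z\gamma-x-Xf-o\|_2+A\sqrt L\|f\|_1+\omega\|o\|_1\big\},$$
where $x$ ranges over the column space of $(D,X_{\widehat T})$ and $o$ over $\mathbb R^n$. We may take $f$ to vanish on $\widehat T$.

Put $\mathbf y=Z\gamma-x-Xf$. Let $I$ index the $k=\lceil\omega^{-2}\rceil$ largest values of $|o_i|$. Then $\|o_{I^c}\|_2\le\|o\|_1/\sqrt k\le\omega\|o\|_1$. The expression in braces is therefore at least $\|\mathbf y_{I^c}\|_2+A\sqrt L\|f\|_1$.

Both $k$ and $\operatorname{pen}(\widehat T)$ are $o_p(n)$. For large $A$, (14) bounds the last quantity below by $(1-o_p(1))\sqrt n\|y\|_P$, uniformly in $x,f,o$.

Finally, $\|y\|_P^2$ is at least the residual variance of $Z_1'\gamma$ after linear regression on $(D_1,X_1)$. That variance is
$$\Sigma_{22}\Big(\mu^2-\frac{\mu^4}{1+\mu^2}\Big)=\Sigma_{22}R^2 .$$
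Since $r_n\ll R$, the lemma follows. ∎

### B.4 Proof of Lemma 3

Replacing $m$ by $tm/\|m\|_2$ changes $P_\pm$ by $o(1)$ in total variation, so we assume $\|m\|_2=t$. Under $P_0$, $x=m'Y/t$ is standard normal. The likelihood ratio of $(P_++P_-)/2$ to $P_0$ is $\ell(x)=e^{-t^2/2}\cosh(tx)$.

The product $(\varphi_m-\varphi)\{\ell(x)-\ell(z)\}$ is nonnegative. Taking its expectation gives
$$\tfrac12(E_+\varphi+E_-\varphi)=G(\alpha,t)+\ell(z)(E_0\varphi-\alpha)-E_0\big[|\varphi-\varphi_m|\,|\ell(x)-\ell(z)|\big].$$
The first claim is immediate. The second follows because $\ell(x)-\ell(z)$ has a fixed law with no atom at zero. ∎

### B.5 Proof of Lemma 4

In (I), $X-uZ_1=X^0+u\tau^0$ is independent of $Z$. Gaussian conditioning gives
$$E(\tau^0\mid W)=\frac{u'X}{1+\|u\|_2^2}-\theta_0Z_1,$$
with residual variance $1-\theta_0$. Substituting $Z_1=(D-\epsilon^0)/g$ yields $\beta=-\theta_0/g$ and $\rho=\theta_0/g$. Also $\operatorname{Var}(Z_1\mid X)=1/(1+\theta_0)$, which gives $\mu^2$.

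In (II) and (III), take $\beta=-b/(1+g^2)$, with $g=0$ in (III), and $\delta=b\epsilon^0+\tau^0$. This $\delta$ is uncorrelated with $\epsilon^0-b\tau^0$, so it is independent of $W$. Put $c_u=1+(1+b^2)\|u\|_2^2$. Then
$$E(\epsilon^0\mid W)=u'X/c_u+\theta_bZ_1\ \text{ in (II)},\qquad E(\epsilon^0\mid W)=u'Z/c_u\ \text{ in (III)}.$$
In both cases the residual variance is $\Sigma_{22}=1-\theta_b$, and $\Sigma_{12}=b$. Hence $\sigma^2=1+b^2-b^2/(1-\theta_b)$.

In (II), $\operatorname{Var}(Z_1\mid X)=1/(1+\theta_b)$, which gives $\mu^2$. In (III), $D$ has unit variance and is independent of $X$, so $R^2=\theta_b$.

In each family, $\Lambda$ is the identity outside a block of dimension at most two. That block has determinant at least 1 and trace at most 5, which gives the eigenvalue bounds. ∎

### B.6 Proof of Lemma 5

Condition on the sample values of $(\zeta,\widetilde\zeta,V)$. Put $\mathbf a=a\boldsymbol\zeta$, $\widetilde{\mathbf a}=a\widetilde{\boldsymbol\zeta}$ and $H=4na^2$. W.h.p.,
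$$\|\mathbf a\|_2^2,\ \|\widetilde{\mathbf a}\|_2^2\le H,\qquad\|\mathbf a-\widetilde{\mathbf a}\|_2^2\le2na^2\operatorname{Var}(\zeta-\widetilde\zeta).$$

The $k$ blocks are conditionally independent. Relative to the standard Gaussian law, the density of one block is the average over its $\lfloor q/k\rfloor$ columns $x\in\mathbb R^n$ of
$$\ell_{\mathbf a}(x)=e^{-\|\mathbf a\|_2^2/2}\cosh(\mathbf a'x)\ge e^{-H/2}.$$
Under that law, $E\ell_{\mathbf a}=1$ and $E\ell_{\mathbf a}\ell_{\widetilde{\mathbf a}}=\cosh(\mathbf a'\widetilde{\mathbf a})$. Therefore
$$E(\ell_{\mathbf a}-\ell_{\widetilde{\mathbf a}})^2=\sum_{j\ge2\text{ even}}\frac{\|\mathbf a^{\otimes j}-\widetilde{\mathbf a}^{\otimes j}\|_2^2}{j!}\le\|\mathbf a-\widetilde{\mathbf a}\|_2^2\sum_{j\ge1}\frac{j^2H^{j-1}}{j!}\le e^{2H}\|\mathbf a-\widetilde{\mathbf a}\|_2^2 .$$

The columns are independent under the Gaussian law, and the densities are at least $e^{-H/2}$. So the $\chi^2$ divergence between the two laws of one block is at most $(2k/q)e^{3H}\|\mathbf a-\widetilde{\mathbf a}\|_2^2$. Over all $k$ blocks it is at most
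$$\exp\{(2k^2/q)e^{3H}\|\mathbf a-\widetilde{\mathbf a}\|_2^2\}-1,$$
which tends to zero by (11). ∎

### B.7 Proof of Proposition 1

The bounds below hold w.h.p. Write $h=\widetilde\eta-\eta$.

*Example 1.* The cap on $\widehat T$ gives $|\widehat T|\le n/L=o(n)$ and $\operatorname{pen}(\widehat T)\le c_0n$. This proves (F1) when $\|\psi\|_2\le M$.

Now let $sL\ll n$. By (A2), $\|W'\epsilon\|_\infty\le An\lambda/2$. Lemma 7 and (13) give $\|h\|_1\le Cs\lambda$ and $\|h\|_2\le C\sqrt s\lambda$.

At most $s+\|h\|_1/\lambda\le Cs$ entries of $\widetilde\eta$ exceed $\lambda$, so the cap is inactive. Outside $\widehat T$ we have $|\eta_j|\le\lambda+|h_j|$. Hence
$$\|\eta_{\widehat T^c}\|_1\le Cs\lambda,\qquad\|\eta_{\widehat T^c}\|_2\le C\sqrt s\lambda .$$
This proves (F1). By (13), the first three terms of (F2) are $O(s\lambda^2)$ and the last is $O(\sqrt s\lambda)$.

*Feasibility of the corrections.* Let $\mathcal Z=\{x\in\mathbb R^p:\|x_J\|_2\le\sqrt{\operatorname{pen}(J)}\text{ for all }J\}$. Its support function is
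$$\|f\|_\circ=\inf\Big\{\sum_J\sqrt{\operatorname{pen}(J)}\,\|f^J\|_2:\ f=\sum_Jf^J,\ \operatorname{supp}f^J\subset J\Big\}.$$
Since $\|W_1'f\|_*\le\sqrt M\|f\|_\circ$, Lemma 6 gives, for large $A$ and all $f$,
$$\|f\|_2\le A\big(\|Wf\|_n+\|f\|_\circ/\sqrt n\big).$$
The right side is the support function of the compact convex set
$$\{W'w/n+Ax/\sqrt n:\ \|w\|_2\le A\sqrt n,\ x\in\mathcal Z\}.$$
That set therefore contains the unit ball. So the constraints of Example 3 can be met with $\|w\|_2\le A\sqrt n$, simultaneously for all unit vectors $u$. Taking $J$ to be a singleton shows the same for Example 2.

From (5),
$$\widehat t(u)-u'\gamma=w(u)'\epsilon/n-\{W'w(u)/n-\bar u\}'h.\tag{15}$$
Because $w(u)$ depends only on $W$, the first term is conditionally sub-Gaussian with variance proxy $MA^2/n$.

*Example 2.* Let $s\lambda\le1$. Then (15) gives $\max_j|\widehat t(u_j)-\gamma_j|\le C\lambda+Cs\lambda^2\le C\lambda$. For large $A'$, it follows that $\operatorname{supp}\widehat\gamma\subset\operatorname{supp}\gamma$ and $\|\widehat\gamma-\gamma\|_\infty\le C\lambda$.

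By (13), $\|Z(\widehat\gamma-\gamma)\|_n\le C\sqrt{s_\gamma}\lambda$. The other terms of (F2) are $O(s\lambda^2)=O(\lambda)$.

*Example 3.* Put $K=d+s_\psi L$ and $S=\operatorname{supp}\eta$. Then $\operatorname{pen}(S)\le2K$, and $K/n\le R_*$ for large $n$.

A net argument with (A2) and (12) gives $\|P_{W_J}\epsilon\|_2^2\le C\operatorname{pen}(J)$ for all $J$. Take $J=\widehat T\cup S$. The definition of $\widehat T$ yields
$$\|Wh\|_2^2+A\operatorname{pen}(\widehat T)\le2\|P_{W_J}\epsilon\|_2\|Wh\|_2+A\operatorname{pen}(S).$$
For large $A$, this implies $\|Wh\|_2^2+\operatorname{pen}(J)\le CK=o(n)$. By Lemma 6, $\|h\|_2^2\le CK/n$.

Since $\eta_{\widehat T^c}=-h_{\widehat T^c}$, we get
$$\|W\eta_{\widehat T^c}\|_n^2\le CK/n,\qquad\lambda\|\psi_{\widehat T^c}\|_1\le\lambda\sqrt{s_\psi}\|h\|_2\le CK/n .$$
This proves (F1) and bounds the first three terms of (F2).

It remains to treat $\widehat\gamma$. The second term of (15) is at most $A\sqrt{\operatorname{pen}(J)/n}\,\|h\|_2\le CK/n$, for every $u$. The nets of sets of size $k$ contain at most $(5ep_z/k)^k$ points in total. For large $A'$, a union bound therefore shows that
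$$\mathcal E=\max_{J'}\max_{u\in\mathcal U_{J'}}\{|\widehat t(u)-u'\gamma|-\pi(|J'|)\}_+=O_p(n^{-1/2}+K/n)=O_p(R_*).$$

Clearly $\Psi(\gamma)\le\mathcal E$. If $\widehat\gamma\ne\gamma$, use the net on $J'=\operatorname{supp}(\gamma-\widehat\gamma)$ to get
$$\Psi(\widehat\gamma)\ge\tfrac12\|\widehat\gamma-\gamma\|_2-\mathcal E-2\pi(|J'|).$$
The function $\pi$ is increasing and subadditive, so $\pi(|J'|)\le\pi(\|\widehat\gamma\|_0)+\pi(s_\gamma)$. The definition of $\widehat\gamma$ then gives
$$\tfrac12\|\widehat\gamma-\gamma\|_2+\pi(\|\widehat\gamma\|_0)\le2\mathcal E+5\pi(s_\gamma)=O_p(R_*).$$
In particular $\operatorname{pen}(J')=o_p(n)$. Lemma 6 now gives $\|Z(\widehat\gamma-\gamma)\|_n=O_p(R_*)$. ∎
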